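\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Main Theorem}
\newcommand{\Set}{\mathit{Set}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\inl}{\mathrm{inl}}
\newcommand{\inr}{\mathrm{inr}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\Sk}{\mathbb{S}_\kappa}

\title{\bf\Large Monads of regular, linear and rigid theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We extend the equivalence between regular equational theories and semi-analytic monads on $\Set$ to every rank, and we identify the equational theories and Lawvere theories of cartesian and of weakly cartesian monads. The arities of operations have to be pro-sets, which in the finitary case are Stone spaces. Countable weakly cartesian monads are exactly those presented by linear equations over metrizable Stone arities, and this fails in cardinality $\aleph_1$.
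\end{abstract}

\tableofcontents

\section{Introduction}

An equation is regular if its two sides contain the same variables. Szawiel and Zawadowski \cite{SZ2} proved that the category of finitary regular theories is equivalent to the category of semi-analytic monads on $\Set$, and they described the matching operads and Lawvere theories. A monad is semi-analytic if it is finitary and \emph{taut}: it preserves pullbacks along injections, and its unit and multiplication are cartesian at injections. In \cite{SZ1} the same authors matched linear-regular theories with analytic monads, and rigid theories with polynomial monads.

These results leave out the monads that are not finitary. They also leave out two intermediate classes, the cartesian and the weakly cartesian monads. For these, \cite[Section 7]{SZ2} gives conditions on the coefficients of the underlying functors but does not describe the theories. The question which finitary theories have cartesian monads was already raised by Leinster \cite{Le}.

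Two examples show that the known answers do not carry over. The first is the theory of one operation $f(x_0,x_1,\ldots)$ whose value is unchanged when finitely many arguments are altered. Its monad is taut, but it has no presentation by regular equations. The second is the finitary theory with the single axiom
\[ f(x)\cdot f(x)=f(x). \]
Its monad is cartesian but not analytic, so it has no presentation by linear-regular equations.

Both examples are explained by a wider notion of arity. In the first, the arity of $f$ is the filter of cofinite subsets of $\omega$. In the second it is the Cantor space, and the axiom expresses the homeomorphism between this space and two copies of it. In general we take arities to be pro-sets. An equation is \emph{regular} if the arities of its two sides map onto its context, and \emph{linear} if they map isomorphically. A linear theory is \emph{rigid} if no term has a provable nontrivial symmetry. The precise definitions are in Section \ref{sec:pres}.

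The main objective of this paper is the following.

\begin{maintheorem}
Let $\kappa$ be an infinite regular cardinal.
\begin{enumerate}
\item The category of taut $\kappa$-ary monads is equivalent to the category of regular $\kappa$-ary theories whose arities are filters. The theories whose arities are sets correspond to the taut monads that preserve all intersections. This last condition is automatic if and only if $\kappa=\omega$.
\item The category of cartesian $\kappa$-ary monads is equivalent to the category of rigid $\kappa$-ary theories.
\item The category of countable weakly cartesian monads is equivalent to the category of linear theories with countably many symbols whose arities are metrizable Stone spaces. An arbitrary finitary monad is weakly cartesian if and only if it is a directed union of monads of such theories.
\item There is a finitary weakly cartesian monad with $\aleph_1$ operations that is not the monad of any linear theory.
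\item A $\kappa$-ary monad, of any cardinality, is weakly cartesian if and only if it is the monad of a confluent refinement theory.
\end{enumerate}
\end{maintheorem}

For $\kappa=\omega$, part 1 is the theorem of \cite{SZ2}. Parts 2--5 supply the missing theories already in the finitary case. Part 4 shows that the cardinality bound in the equivalence of part 3 is optimal. In part 5 the arities are ordinary sets. The price is a global condition on the presentation, and we state this part for objects only.

The parts are proved in Sections \ref{sec:taut}--\ref{sec:wcart}. The operads of taut monads are described in Proposition \ref{operads}, and the Lawvere theories of all three classes in Section \ref{sec:law}. Proposition \ref{BC} extends the description of weakly cartesian monads to the case where nothing is required of the unit. This is the Beck--Chevalley condition studied in \cite{CHJ}, which the finite powerset monad satisfies.

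Taut monads are due to Manes \cite{Ma2}, and the link between finitary ones and regular equations goes back to his work on collection monads \cite{Ma1}. Support filters of set functors are studied in \cite{Ma2,Gu1}, and reduced powers occur as examples of taut functors in \cite{Pa}. M{\o}gelberg \cite[Theorem 15]{Mo} shows that ordinary $\kappa$-ary theories in which no equation drops a variable yield functors preserving pullbacks of monomorphisms and $\kappa$-small intersections. Gumm \cite{Gu2} gives a syntactic criterion for a finitary free-algebra functor to preserve preimages. The operadic monads of \cite{FTMH} generalize those of \cite{SZ1,SZ2} in another direction and keep finite arities.

We borrow several techniques. Lemmas \ref{exist} and \ref{unique} are a projective Fra\"{\i}ss\'e construction (cf.\ \cite{IS}) and a back-and-forth argument of Vaught's kind, as used for refinement monoids by Dobbertin \cite{Do}. Part 4 uses an inverse system of the type introduced by Higman and Stone \cite{HS}. Confluence appears as a sufficient condition for a quotient functor to preserve weak pullbacks in \cite{FLST}.

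\subsection*{Notation}
We work in ZFC and fix an infinite regular cardinal $\kappa$. A set is \emph{small} if it has fewer than $\kappa$ elements. Functors and monads are on $\Set$ unless stated otherwise. They are \emph{$\kappa$-ary} if they preserve $\kappa$-filtered colimits. A monad $T$ is \emph{countable} if it is finitary and $T(n)$ is countable for every $n\in\omega$.

All our functors preserve injections, as every monad on $\Set$ does, and we regard $FU$ as a subset of $FX$ when $U\subseteq X$. For $e\in F1$ we write $F_eX$ for the fibre of $FX\to F1$ over $e$. Thus $F=\sum_e F_e$, and we call the $F_e$ the \emph{summands} of $F$.

\section{Presentations of categories of algebras}\label{sec:pres}

\subsection*{Monads}
A transformation $\alpha:F\to K$ is \emph{(weakly) cartesian at} $u:X\to Y$ if its naturality square at $u$ is a (weak) pullback. This means that $\alpha$ maps the fibre of $Fu$ over each $a\in FY$ bijectively (surjectively) to the fibre of $Ku$ over $\alpha(a)$. The transformation is \emph{(weakly) cartesian} if this holds for all $u$. It is \emph{taut} if this holds for all injections, where the weak and the strict condition agree.

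A functor is taut, weakly cartesian or cartesian if it, respectively, preserves pullbacks along injections, weakly preserves pullbacks, or preserves pullbacks. A monad has one of these properties if its functor, its unit and its multiplication do. In each of the three categories of monads, the morphisms are the monad morphisms with the same property.

Let $\sP$ be any of the three properties. We use the following standard facts freely. Coproduct injections are cartesian. Transformations with $\sP$ are closed under composition, copairing and filtered colimits. If $\alpha$ has $\sP$, then so does $\alpha L$ for any $L$, and so does $L\alpha$ when $L$ has $\sP$. A transformation is cartesian if and only if it maps each summand isomorphically onto a summand. For $\kappa$-ary functors it suffices to test $\sP$ on small sets, since every function and every cospan is a $\kappa$-filtered colimit of ones between small sets.

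\begin{lemma}\label{quot}
\begin{enumerate}
\item Let $\alpha$ be a surjective transformation. If $\beta\alpha$ is taut or weakly cartesian, then so is $\beta$. If $\alpha$ and $\beta\alpha$ are cartesian, then so is $\beta$.
\item Let $W$ be a cartesian monad and $q:W\to T$ a surjective monad morphism with $\sP$. Then the monad $T$ has $\sP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate from the description by fibres.

For part 2, let $u:X\to Y$ and $v:Z\to Y$, with $u$ injective in the taut case. Let $a\in TX$ and $b\in TZ$ satisfy $Tu(a)=Tv(b)$. Choose $t\in WZ$ with $q(t)=b$. Since $q$ is weakly cartesian at $u$, there is $s\in WX$ with $q(s)=a$ and $Wu(s)=Wv(t)$. The pair $(s,t)$ comes from $W(X\times_YZ)$, so $(a,b)$ comes from $T(X\times_YZ)$. The lifting is unique in the taut case because $T$ preserves injections. In the cartesian case the summands of $T$ are isomorphic to summands of $W$, so $T$ preserves pullbacks.

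The unit $\eta^T=q\eta^W$ has $\sP$. Finally $\mu^T\circ(qT\circ Wq)=q\mu^W$, where $qT\circ Wq$ is surjective and has $\sP$. So part 1 applies to $\mu^T$.
\end{proof}

\subsection*{Arities}
An \emph{arity} $S$ is a $\kappa$-ary functor that preserves finite limits, written $X\mapsto X^S$. Equivalently, it is a filtered colimit of functors represented by small sets, that is, a pro-object in small sets. A \emph{map of arities} $h:S\to C$ is a natural transformation $X^C\to X^S$, written $x\mapsto x\circ h$. We call $h$ \emph{surjective} if this transformation is taut. A $\kappa$-ary functor is cartesian if and only if all its summands are arities.

\medskip\noindent{\em Examples}
\begin{enumerate}
\item A small set is an arity. For sets, maps and surjective maps have their usual meaning.
\item Let $\cF$ be a filter on a set $A$, possibly improper, that contains a small set. The \emph{filter arity} $(A,\cF)$ is the reduced power $X\mapsto\mathrm{colim}_{U\in\cF}X^U$. If $\cF$ is principal, this is the arity given by its least member.
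\item For $\kappa=\omega$ the arities are the Stone spaces, and $X^S$ is the set of locally constant functions $S\to X$. Maps are continuous maps, and surjectivity has its usual meaning. The space $S$ is metrizable if and only if $2^S$ is countable.
\end{enumerate}

\subsection*{Equational theories}
A \emph{signature} is a set of symbols $f$ with arities $S_f$. Put $HX=\sum_fX^{S_f}$. An \emph{algebra} is a set $A$ with a function $HA\to A$. The free algebra monad $W$ is the union of the chain $(W_\beta)_{\beta<\kappa}$ in which $W_0=\emptyset$, $W_{\beta+1}=\Id+HW_\beta$, and unions are taken at limits. Each $W_\beta$ is $\kappa$-ary and preserves pullbacks, so the same is true of $W$. The unit $\eta$ and the algebra structure $\sigma:HW\to W$ are the injections of a coproduct $W=\Id+HW$. Hence they are cartesian, and so is $j=\sigma\circ H\eta:H\to W$.

\begin{lemma}\label{rec}
Let $e:L\to K$ and $\alpha:HK\to K$ be transformations with $\sP$. Let $\bar e:WL\to K$ have as components the homomorphisms $WLX\to(KX,\alpha_X)$ that extend $e_X$. Then $\bar e$ has $\sP$.

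In particular, $W$ is a cartesian monad. If a monad $T$ and a transformation $\rho:H\to T$ have $\sP$, then so does the induced monad morphism $\rho^\sharp:W\to T$.
\end{lemma}

\begin{proof}
The restrictions $e_\beta:W_\beta L\to K$ satisfy $e_{\beta+1}=[e,\alpha\circ He_\beta]$, and $H$ is cartesian. By induction all the $e_\beta$ have $\sP$, and so does their union $\bar e$. The multiplication of $W$ is the case $e=\id_W$, $\alpha=\sigma$. The morphism $\rho^\sharp$ is the case $e=\eta$, $\alpha=\mu\circ\rho T$.
\end{proof}

Thus $WX=\sum_{t\in W1}X^{S_t}$ for certain arities $S_t$. We call $t\in W1$ a \emph{shape} and write the elements of $WX$ as $t(x)$ with $x\in X^{S_t}$. When the arities of the symbols are sets, $S_t$ is the set of occurrences of variables in $t$.

A \emph{term in context} $C$, where $C$ is an arity, is a transformation $l:(-)^C\to W$. It has the form $x\mapsto t(x\circ h)$ for a unique shape $t$ and a unique $h:S_t\to C$. It is \emph{regular} if $h$ is surjective, that is, if $l$ is taut. It is \emph{linear} if $h$ is an isomorphism, that is, if $l$ is cartesian.

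An \emph{equation} is a pair $(l,r)$ of terms in the same context. It is regular or linear if both sides are. A \emph{theory} is a signature with a set of equations, its axioms, and it is regular or linear if all the axioms are. A theory is \emph{ordinary} if the arities of its symbols and the contexts of its axioms are sets. For ordinary theories, regular has its usual meaning, and linear means linear-regular in the sense of \cite{SZ1}.

The \emph{instances} of an equation $(l,r)$ are the pairs $(\bar l(c),\bar r(c))$, where $c\in(WX)^C$, $\bar l=\mu\circ lW$ and $\bar r=\mu\circ rW$. Let $\approx$ be the least congruence on $WX$ that contains the instances of the axioms. Here a congruence is an equivalence relation that is a subalgebra of $WX\times WX$. Arities are colimits of functors represented by small sets, so the algebras satisfying the axioms form a $\kappa$-ary variety in the usual sense. Its monad is $TX=WX/{\approx}$, the \emph{monad of the theory}. We write $q:W\to T$ for the quotient morphism.

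An equation $(l,r)$ is \emph{provable} if $ql=qr$. For a shape $t$, let $G_t$ be the group of those automorphisms $h$ of $S_t$ for which $t(x)=t(x\circ h)$ is provable. A linear theory is \emph{rigid} if every $G_t$ is trivial.

An \emph{interpretation} of one theory in another is a transformation $i:H\to W'$ such that $q'i^\sharp=\tau q$ for some monad morphism $\tau:T\to T'$. Interpretations with the same $\tau$ are identified. An interpretation is \emph{regular} or \emph{linear} if it sends every symbol to a regular or linear term, that is, if $i$ is taut or cartesian. By Lemma \ref{rec} both kinds are closed under composition. The morphisms of regular theories are the regular interpretations, and the morphisms of linear or rigid theories are the linear ones. The passage from theories to monads is faithful by definition.

\begin{lemma}\label{interp}
If $i$ is regular and $q'$ is taut, then $\tau$ is taut. If $i$ is linear and $q'$ is weakly cartesian, then $\tau$ is weakly cartesian. If $i$ is linear and $q,q'$ are cartesian, then $\tau$ is cartesian.
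\end{lemma}

\begin{proof}
Apply Lemma \ref{rec} to $i^\sharp$ and Lemma \ref{quot}(1) to $\tau q=q'i^\sharp$.
\end{proof}

Since a monad morphism out of $W$ is determined by its composite with $j$, a given $\tau$ is induced by $i$ as soon as $q'i=\tau qj$.

\section{Taut monads vs regular theories}\label{sec:taut}

\begin{theorem}\label{thm:taut}
The monad of every regular theory is taut. The category of regular theories whose symbols have filter arities is equivalent to the category of taut $\kappa$-ary monads. The ordinary regular theories correspond to the taut monads that preserve all intersections.
\end{theorem}

We need two lemmas. Let $F$ be a taut $\kappa$-ary functor. The \emph{support} of $a\in FX$ is
\[ \supp(a)=\{U\subseteq X: a\in FU\}. \]
Tautness says that this is a filter and that $\supp(Fu(a))=u_*\supp(a)$, the image filter. The support contains a small set. A transformation between such functors is taut if and only if it preserves supports. The functor $F$ preserves all intersections if and only if all supports are principal.

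\begin{lemma}\label{supp}
Evaluation at the class of $\id_A$ is a bijection from the taut transformations $(-)^{(A,\cF)}\to F$ to the elements of $FA$ with support $\cF$.
\end{lemma}

\begin{proof}
By the Yoneda lemma, arbitrary transformations correspond to elements $a\in\bigcap_{U\in\cF}FU$. The class of $x:U\to X$ has support $x_*\cF$, and its image $Fx(a)$ has support $x_*\supp(a)$. These agree for all $x$ if and only if $\supp(a)=\cF$.
\end{proof}

\begin{lemma}\label{qtaut}
For a regular theory, $q$ is taut.
\end{lemma}

\begin{proof}
Fix $U\subseteq X$. Let $R$ consist of the pairs $(s,t)\in WX\times WX$ such that $s\in WU$ if and only if $t\in WU$. This is an equivalence relation. Its projections $p_1,p_2$ satisfy $p_1^{-1}(WU)=p_2^{-1}(WU)$; call this set $R_0$.

Let $z\in HR$. Since $\sigma$ and $H$ are taut, $\sigma(Hp_k(z))\in WU$ if and only if $z\in HR_0$, for $k=1$ and for $k=2$. So $R$ is a congruence. For an axiom $(l,r)$ in context $C$, both $\bar l$ and $\bar r$ are taut. Hence each of the conditions $\bar l(c)\in WU$ and $\bar r(c)\in WU$ is equivalent to $c\in(WU)^C$. It follows that $R$ contains $\approx$. Thus $q(s)\in TU$ implies $s\in WU$.
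\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:taut}]
By Lemmas \ref{qtaut}, \ref{quot} and \ref{interp}, regular theories and interpretations give taut monads and morphisms.

Let $T$ be a taut $\kappa$-ary monad. For every cardinal $A<\kappa$ and every $a\in TA$ take a symbol $f_a$ of arity $(A,\supp(a))$. Lemma \ref{supp} gives a taut surjection $\rho:H\to T$ with $\rho(f_a(\id))=a$. By Lemma \ref{rec}, $\varepsilon=\rho^\sharp$ is taut.

Let $t\in WA$ and $a=\varepsilon(t)$. Both $t$ and $f_a(\id)$ have support $\supp(a)$. By Lemma \ref{supp} they define a regular equation in context $(A,\supp(a))$. Take all these equations as axioms. The morphism $\varepsilon$ identifies their two sides, so $s\approx t$ implies $\varepsilon(s)=\varepsilon(t)$. Conversely, suppose that $s,t\in WX$ and $\varepsilon(s)=\varepsilon(t)$. Both lie in $WA$ for some small $A\subseteq X$, which we identify with a cardinal. They have the same image $a\in TA$, so $s\approx f_a(\id)\approx t$. Hence $T$ is the monad of this theory.

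For fullness, let $\tau:T\to T'$ be a taut morphism between the monads of two such theories, and let $f$ have arity $(A,\cF)$. The element $\tau q(f(\id))\in T'A$ has support $\cF$. Choose a preimage in $W'A$. It also has support $\cF$, as $q'$ is taut, so it defines a regular term $i(f)$ in context $(A,\cF)$. Then $q'i=\tau qj$.

If all supports in $T$ are principal, the theory constructed above is ordinary. Conversely, in an ordinary theory the support of a term is generated by the set of its variables, and $q$ preserves supports when the theory is regular.
\end{proof}

For $\kappa=\omega$ every support contains a finite set and is therefore principal. For $\kappa>\omega$, take one symbol $f$ whose arity is the cofinite filter on $\omega$, and no axioms. This is the first example of the introduction. Its monad is cartesian, and the support of $f(\id)$ is not principal. This completes part 1 of the Main Theorem.

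\subsection*{Operads}
Let $\Sk$ be the essentially small category of filter arities and surjective maps. For $\kappa=\omega$ it is equivalent to the category of finite sets and surjections. For a functor $B:\Sk\to\Set$ put
\[ \hat B(X)=\sum_{\cF}B(X,\cF), \]
where $\cF$ ranges over the filters on $X$ that contain a small set. A function $u:X\to Y$ acts through the surjective maps $(X,\cF)\to(Y,u_*\cF)$.

\begin{proposition}\label{operads}
The functor $B\mapsto\hat B$ is an equivalence from $\Set^{\Sk}$ to the category of taut $\kappa$-ary functors and taut transformations.
\end{proposition}

\begin{proof}
If $U\in\cF$, then $(U,\cF|_U)\to(X,\cF)$ is an isomorphism. So $\hat B(U)$ embeds in $\hat B(X)$ as the sum over those $\cF$ that contain $U$. It follows that $\hat B$ is taut and $\kappa$-ary, that $B(X,\cF)$ is the set of elements with support $\cF$, and that morphisms in $\Set^{\Sk}$ give taut transformations.

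For a taut $\kappa$-ary functor $F$, let $B_F(S)$ be the set of taut transformations $(-)^S\to F$. This is a functor on $\Sk$. Lemma \ref{supp} gives natural isomorphisms $\hat B_F\cong F$ and $B_{\hat B}\cong B$.
\end{proof}

Composition of functors therefore induces a tensor on $\Set^{\Sk}$ whose monoids are the taut $\kappa$-ary monads. These monoids are the $\kappa$-ary version of the regular operads of \cite{SZ2}.

\section{Cartesian monads vs rigid theories}\label{sec:cart}

We first describe the monad of an arbitrary linear theory.

\begin{proposition}\label{linear}
In a linear theory, $s(x)\approx t(y)$ if and only if there is an isomorphism $h:S_t\to S_s$ such that $y=x\circ h$ and the equation $s(z)=t(z\circ h)$ is provable. Consequently
\[ TX\cong\sum_{t}X^{S_t}/G_t, \]
where $t$ ranges over representatives of the elements of $T1$. The morphism $q$ and the monad $T$ are weakly cartesian. The morphism $q$ is cartesian if and only if the theory is rigid.
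\end{proposition}

\begin{proof}
Let $\sim$ be the relation described in the statement. It is an equivalence relation contained in $\approx$. Let $K$ be the sum of the functors $(-)^{S_s}$ over all provable linear equations $s(z)=t(z\circ h)$. The two sides of these equations give cartesian transformations $d_0,d_1:K\to W$ with $qd_0=qd_1$, and $\sim$ is the image of $\langle d_0,d_1\rangle$.

Suppose that $a,b:K'\to W$ are any cartesian transformations with $qa=qb$. Each of them maps each summand of $K'$ isomorphically onto a summand of $W$. So each summand of $K'$ yields a provable linear equation, and $a(k)\sim b(k)$ for all $k\in K'X$.

Applied to $\bar l$ and $\bar r$, this shows that $\sim$ contains the instances of every axiom $(l,r)$. Now apply it to $\sigma\circ Hd_0$ and $\sigma\circ Hd_1$. Since $H$ preserves the surjection from $KX$ onto $\sim$, we find that $\sim$ is a subalgebra. Hence $\sim$ equals $\approx$, and the formula for $TX$ follows.

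Let $u:X\to Y$ and suppose that $Wu(s(x))\approx t(y)$. Then $y=u\circ x\circ h$ for an isomorphism $h$ as in the statement. The element $t(x\circ h)$ lies over $t(y)$ and is congruent to $s(x)$. So $q$ is weakly cartesian, and by Lemma \ref{quot} so is $T$. Finally, $q$ is cartesian if and only if every $X^{S_t}\to X^{S_t}/G_t$ is bijective, that is, if and only if every $G_t$ is trivial.
\end{proof}

\begin{theorem}\label{thm:cart}
The category of rigid theories is equivalent to the category of cartesian $\kappa$-ary monads.
\end{theorem}

\begin{proof}
By Proposition \ref{linear} and Lemmas \ref{quot} and \ref{interp}, rigid theories and linear interpretations give cartesian monads and morphisms.

Let $T$ be a cartesian $\kappa$-ary monad. Its summands are arities, so there is a signature with $H=T$. The morphism $\varepsilon=(\id_T)^\sharp:W\to T$ is cartesian by Lemma \ref{rec}, and $\varepsilon j=\id$. For each shape $t$, the restrictions of $\id_W$ and $j\varepsilon$ to $(-)^{S_t}$ form a linear equation. Take these as axioms. The morphism $\varepsilon$ identifies their two sides, and they give $s\approx j\varepsilon(s)$ for every $s\in WX$. Hence $\approx$ is the kernel of $\varepsilon$. So $T$ is the monad of this theory and $q=\varepsilon$. The theory is rigid by Proposition \ref{linear}.

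Let $\tau:T\to T'$ be a cartesian morphism between the monads of two rigid theories, and let $f$ be a symbol. Then $\tau qj$ maps $(-)^{S_f}$ isomorphically onto a summand $T'_e$. If $t$ is a shape with $q'(t)=e$, then $q'$ maps $(-)^{S_t}$ isomorphically onto $T'_e$ as well. The resulting isomorphism $(-)^{S_f}\to(-)^{S_t}$ is a linear term $i(f)$, and $q'i=\tau qj$.
\end{proof}

\subsection*{Example}
Let $\kappa=\omega$, and let $\Delta=\{0,1\}^\omega$ be the Cantor space. For $x\in X^\Delta$ let $x_0,x_1\in X^\Delta$ be its restrictions to the two halves of $\Delta$. Take a binary symbol $\cdot$, a symbol $f$ of arity $\Delta$, and the linear axiom
\[ f(x_0)\cdot f(x_1)=f(x). \]
Restricting $f$ to constant functions gives a unary operation with $f(a)\cdot f(a)=f(a)$. Conversely, such a unary operation extends uniquely. A locally constant $x$ is constant on all cylinders of some length $n$, and $f(x)$ must be the balanced product of the $2^n$ corresponding values of the unary operation. This product does not depend on $n$. So our theory has the same monad as the second example of the introduction.

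To see that the theory is rigid, define a new product on $WX$. Put $f(x_0)*f(x_1)=f(x)$, and put $s*t=s\cdot t$ for all other pairs. The transformation $*$ is a copairing of two cartesian transformations. By Lemma \ref{rec}, the homomorphism $\nu:W\to(W,*,f)$ extending $\eta$ is cartesian, hence injective on each summand. The algebra $(WX,*,f)$ satisfies the axiom, so $\nu$ is constant on $\approx$-classes. Thus $t(x)\approx t(x\circ h)$ forces $x=x\circ h$.

The monad $T$ is therefore cartesian. One fibre of $T2\to T1$ is the infinite set $2^\Delta$. For an analytic functor all these fibres are finite, so $T$ is not analytic, and in particular not polynomial.

\section{Weakly cartesian monads vs linear theories}\label{sec:wcart}

\subsection*{Countable theories}
In this subsection and the next, $\kappa=\omega$. A theory is \emph{countable} if it has countably many symbols and their arities are metrizable. In that case $W$ and $T$ are countable monads. In particular $W2$ is countable, so every $S_t$ is metrizable.

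\begin{theorem}\label{thm:wcart}
The category of countable linear theories is equivalent to the category of countable weakly cartesian monads. A finitary monad is weakly cartesian if and only if it is a directed union of monads of countable linear theories.
\end{theorem}

The first of the two lemmas below constructs the arities, and the second constructs the axioms.

\begin{lemma}\label{exist}
Let $F$ be a finitary weakly cartesian functor with every $F(n)$ countable, and let $e\in F1$. There are a metrizable Stone space $S$ and a weakly cartesian transformation $\rho:(-)^S\to F$ with image $F_e$.
\end{lemma}

\begin{proof}
Let $\cD$ be the countable category of pairs $(n,a)$ with $n\in\omega$ and $a\in F_e(n)$. Its morphisms $(m,c)\to(n,a)$ are the functions $\psi:m\to n$ with $F\psi(c)=a$. It has the following property.
\begin{quote}
$(\dagger)$ Let $(n,a)\in\cD$, $y:n\to Y$, $u:X\to Y$ and $b\in FX$ satisfy $Fu(b)=Fy(a)$. Then there are $\psi:(m,c)\to(n,a)$ and $x:m\to X$ with $ux=y\psi$ and $Fx(c)=b$.
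\end{quote}
Indeed, $(a,b)$ lifts to $F(n\times_YX)$, and the lifting comes from a finite subset. In particular, every cospan in $\cD$ can be completed to a commutative square.

We build a sequence $d_0\leftarrow d_1\leftarrow\cdots$ in $\cD$, starting with $d_0=(1,e)$. There are countably many morphisms $\psi:d\to d_k$ for each $k$, so we can arrange to treat each of them at some stage $n\geq k$. At that stage we obtain $d_{n+1}\to d_n$ by completing the cospan formed by $\psi$ and $d_n\to d_k$. As a result, for every $\psi:d\to d_k$ some $d_n\to d_k$ factors through $\psi$.

Write $d_n=(A_n,a_n)$ and let $S=\lim A_n$. Then $X^S=\mathrm{colim}_n\,X^{A_n}$, and we let $\rho$ send the class of $x:A_n\to X$ to $Fx(a_n)$.

Suppose that $y:A_k\to Y$, $u:X\to Y$ and $Fu(b)=\rho(y)$. Take $\psi:(m,c)\to d_k$ and $x$ as in $(\dagger)$. Choose $\chi:d_n\to(m,c)$ such that $\psi\chi$ is the morphism $d_n\to d_k$. The class of $x\chi$ lies over that of $y$, and $\rho$ sends it to $b$. So $\rho$ is weakly cartesian. The case $Y=1$ shows that its image is $F_e$.
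\end{proof}

\begin{lemma}\label{unique}
Let $S,S'$ be metrizable Stone spaces, and let $\rho:(-)^S\to F$ and $\rho':(-)^{S'}\to F$ be weakly cartesian. Suppose that $\rho(x)=\rho'(x')$, where $x\in X^S$ and $x'\in X^{S'}$. Then there is a homeomorphism $h:S'\to S$ such that $x'=x\circ h$ and $\rho'(z\circ h)=\rho(z)$ for all $Z$ and all $z\in Z^S$.
\end{lemma}

\begin{proof}
Enumerate $2^S$ and $2^{S'}$, allowing repetitions. We construct locally constant functions $x_n:S\to X\times 2^n$ and $x'_n:S'\to X\times2^n$ with $\rho(x_n)=\rho'(x'_n)$, starting from $x$ and $x'$. For even $n$, put $x_{n+1}=\langle x_n,c\rangle$, where $c$ is the next element of $2^S$. Since $\rho'$ is weakly cartesian at the projection $X\times2^{n+1}\to X\times2^n$, there is $x'_{n+1}$ over $x'_n$ with $\rho'(x'_{n+1})=\rho(x_{n+1})$. For odd $n$, exchange the roles of $S$ and $S'$.

In the limit we obtain continuous injections $x_\infty$ and $x'_\infty$ of $S$ and $S'$ into $X\times\{0,1\}^\omega$. As $\rho$ and $\rho'$ are taut, $x_n$ and $x'_n$ have the same image $U_n$, namely the least $U$ with $\rho(x_n)\in FU$. By compactness $x_\infty$ and $x'_\infty$ have the same image. Hence $h=x_\infty^{-1}x'_\infty$ is a homeomorphism, and $x'_n=x_n\circ h$ for all $n$.

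Every $z\in Z^S$ is of the form $w\circ x_n$ for some $n$ and some $w:U_n\to Z$. Therefore $\rho'(z\circ h)=Fw(\rho'(x'_n))=Fw(\rho(x_n))=\rho(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wcart}]
By Proposition \ref{linear} and Lemma \ref{interp}, linear theories and interpretations give weakly cartesian monads and morphisms.

Let $T$ be a countable weakly cartesian monad. For each $e\in T1$ take a symbol with the arity given by Lemma \ref{exist}. We obtain a weakly cartesian surjection $\rho:H\to T$. By Lemma \ref{rec}, $\varepsilon=\rho^\sharp$ is weakly cartesian. Take as axioms all linear equations whose sides are identified by $\varepsilon$. Suppose that $\varepsilon(s(x))=\varepsilon(t(y))$. Lemma \ref{unique}, applied to the restrictions of $\varepsilon$ to $(-)^{S_s}$ and $(-)^{S_t}$, gives an axiom $s(z)=t(z\circ h)$ with $y=x\circ h$. So $\approx$ is the kernel of $\varepsilon$, and $T$ is the monad of this theory.

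Let $\tau:T\to T'$ be a weakly cartesian morphism between the monads of two countable linear theories, and let $f$ be a symbol. The restriction of $\tau qj$ to $(-)^{S_f}$ is weakly cartesian and lands in a summand $T'_e$. Choose a shape $t$ with $q'(t)=e$. Lemma \ref{unique} with $X=1$ gives a homeomorphism $h:S_t\to S_f$ such that $q'(t(z\circ h))=\tau q(f(z))$ for all $z$. These linear terms form an interpretation that induces $\tau$. This proves the equivalence.

Filtered colimits of finitary monads are computed pointwise, so they preserve the property of being weakly cartesian. Conversely, let $T$ be finitary and weakly cartesian. Any countable set of operations of $T$ generates a countable submonad $T_0$. Consider the pullback squares of finite cardinals, and the naturality squares of $\mu$ at functions between finite cardinals. In the corresponding squares for $T_0$ there are only countably many matching pairs of elements. Each pair has a lifting in some $T(n)$ or $TT(n)$, and this lifting involves finitely many operations. Let $T_1$ be the countable submonad generated by $T_0$ and these operations, and iterate.

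The functor and the multiplication of $\bigcup_nT_n$ are weakly cartesian on finite sets, hence on all sets. Its unit is weakly cartesian because that of $T$ is. So every countable set of operations lies in a countable weakly cartesian submonad. These submonads form a directed family with union $T$.
\end{proof}

\subsection*{An uncountable counterexample}

\begin{theorem}\label{thm:counter}
There is a finitary weakly cartesian monad $T$, with $|T(n)|\leq\aleph_1$ for all $n\in\omega$, that is not the monad of any linear theory of any rank.
\end{theorem}

\begin{proof}
There is an Aronszajn tree in which every node has extensions to all higher levels \cite[Chapter II, \S5]{Ku}. Its levels $E_\alpha$, for $\alpha<\omega_1$, form an inverse system of nonempty countable sets and surjections with empty limit. Let $V_\alpha$ be the vector space over $\mathbb{Z}/2$ with basis $E_\alpha$. Let $p_{\beta\alpha}:V_\beta\to V_\alpha$, for $\alpha\leq\beta$, be the induced surjections.

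We have $\lim V_\alpha=0$. Indeed, in a compatible family $(\gamma_\alpha)$ the number of basis vectors occurring in $\gamma_\alpha$ is nondecreasing in $\alpha$, hence eventually constant. From that point on the projections match these basis vectors bijectively. A nonzero family would thus give an element of $\lim E_\alpha$.

Let $M_\beta$ be the disjoint union of the $V_\alpha$ for $\alpha\leq\beta$. The group $V_\beta$ acts on $M_\beta$, with $g$ acting on $V_\alpha$ as translation by $p_{\beta\alpha}(g)$. Hence it acts on the metrizable Stone space $S_\beta=\{0,1\}^{M_\beta}$. Put $F_\beta X=X^{S_\beta}/V_\beta$. The projections $S_\beta\to S_\alpha$ are equivariant along $p_{\beta\alpha}$ and induce embeddings $F_\alpha\to F_\beta$. Let $F$ be the union of the $F_\beta$, and let $T$ be the free monad on $F$.

The free monad on $F_\beta$ is the monad of the countable linear theory with one symbol $f$ of arity $S_\beta$ and the axioms $f(x)=f(x\circ g)$ for $g\in V_\beta$. The monad $T$ is the filtered colimit of these monads. So it is weakly cartesian, and $|T(n)|\leq\aleph_1$. Moreover $F1=1$, the functor $F$ is taut, and $T\cong\Id+FT$. Hence $F\eta$ embeds $F$ in $T$ as a summand.

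Suppose that $T$ is the monad of a linear theory. By Proposition \ref{linear} there are an arity $S$, a group $G$ of automorphisms of $S$, and a surjection $\rho:(-)^S\to F$ whose fibres are the $G$-orbits.

For $m\in V_\alpha$ let $\pi_m$ be the $m$-th coordinate function, on any $S_\beta$ with $\beta\geq\alpha$. The functions $\pi_m$ with $m\in V_\alpha$ form a single orbit $e_\alpha\in F2$. Consequently, if $v_1,\ldots,v_k\in2^S$ and $\rho(v_i)=e_{\alpha_i}$, then
\[ \rho\langle v_1,\ldots,v_k\rangle=[\langle\pi_{m_1},\ldots,\pi_{m_k}\rangle] \]
for some $m_i\in V_{\alpha_i}$. If $k=2$ and $\alpha_1=\alpha_2$, the difference $m_2-m_1$ does not depend on the representative. Denote it by $d(v_1,v_2)$.

Since $\rho$ is surjective and $V_0\neq0$, there are $v_0,v'\in2^S$ with $\rho(v_0)=\rho(v')=e_0$ and $d(v_0,v')\neq0$. Then $v'=v_0\circ g$ for some $g\in G$. For $\alpha>0$ choose $v_\alpha\in2^S$ with $\rho(v_\alpha)=e_\alpha$. For every $\alpha$ put $\gamma_\alpha=d(v_\alpha,v_\alpha\circ g)\in V_\alpha$. Given $\alpha\leq\beta$, write
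\[ \rho\langle v_\alpha,v_\beta,v_\alpha\circ g,v_\beta\circ g\rangle=[\langle\pi_m,\pi_n,\pi_{m'},\pi_{n'}\rangle]. \]
We have $\rho\langle v_\alpha,v_\beta\rangle=\rho\langle v_\alpha\circ g,v_\beta\circ g\rangle$. So a single element of some $V_\delta$ carries $(m,n)$ to $(m',n')$, and therefore
\[ \gamma_\alpha=m'-m=p_{\beta\alpha}(n'-n)=p_{\beta\alpha}(\gamma_\beta). \]
Thus $(\gamma_\alpha)$ is an element of $\lim V_\alpha$ with $\gamma_0\neq0$, a contradiction.
\end{proof}

\subsection*{Theories of arbitrary size and rank}
Let $\kappa$ be arbitrary again, and consider ordinary theories. A \emph{splitting} is an equation $f(x)=g(x\circ\varphi)$ in context $S_f$, read from left to right, where $f,g$ are symbols and $\varphi:S_g\to S_f$ is any function. A \emph{refinement theory} is an ordinary theory whose axioms are a set of splittings and a set of linear equations.

Call a preorder on $WX$ \emph{compatible} if it is a subalgebra of $WX\times WX$. Let $\rhd$ be the least compatible preorder containing the instances of the splittings. Let $\Rightarrow$ be the least compatible preorder containing these and also the instances of the linear axioms, in both directions. The theory is \emph{confluent} if, for every $X$ and all $s\approx t$ in $WX$, there is $v$ with $s\rhd v$ and $t\Rightarrow v$.

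\begin{theorem}\label{thm:confl}
A $\kappa$-ary monad is weakly cartesian if and only if it is the monad of a confluent refinement theory.
\end{theorem}

\begin{proof}
Consider a confluent refinement theory and a function $u:X\to Y$. We make three claims.
\begin{itemize}
\item[(a)] If $Wu(s)\Rightarrow v$, then $v=Wu(s')$ for some $s'\approx s$.
\item[(b)] If $w\in WWY$ and $\mu(w)\rhd v$, then $v=\mu(w')$ for some $w'$ with the same image as $w$ in $TTY$.
\item[(c)] If $\eta(y)\rhd v$, then $v=\eta(y)$.
\end{itemize}

For (a), take the pairs $(v_0,v)$ such that every $s$ over $v_0$ is congruent to some $s'$ over $v$. They form a compatible preorder. Each generating rule $(l,r)$ of $\Rightarrow$ has a linear left side, so $\bar l$ is cartesian. An element over $\bar l(c)$ is therefore $\bar l(c')$ with $c'$ over $c$, and we can take $s'=\bar r(c')$.

For (b), take the pairs $v_0\approx v$ such that the conclusion holds for every $w$ with $\mu(w)=v_0$. They form a preorder. When $w=\eta(v_0)$ we can always take $w'=\eta(v)$. Otherwise $w=f(w_i)_{i\in S_f}$ and $v_0=f(\mu(w_i))_{i\in S_f}$. Replacing each $w_i$ separately shows that the preorder is compatible. For an instance of the splitting $f(x)=g(x\circ\varphi)$ we take $w'=g(w_{\varphi(k)})_{k\in S_g}$.

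Claim (c) holds because the left side of a splitting is not a variable.

Now let $Wu(s)\approx Wu'(t)$, where $u':Z\to Y$. Both sides reduce under $\Rightarrow$ to a common $v$. By (a), $v=Wu(s')=Wu'(t')$ with $s'\approx s$ and $t'\approx t$. The pair $(s',t')$ comes from $W(X\times_YZ)$. So the functor $T$ is weakly cartesian.

If $\eta(y)\approx Wu(s)$, then confluence, (c) and (a) give $s'\approx s$ over $\eta(y)$. This $s'$ is a variable, so the unit is weakly cartesian. If $\mu(w)\approx Wu(s)$, then confluence, (b) and (a) give $\mu(w')=Wu(s')$. The pair $(w',s')$ comes from an element of $WWX$, whose image in $TTX$ is the required lifting. So the multiplication is weakly cartesian.

Conversely, let $T$ be weakly cartesian. Take a symbol $f_a$ of arity $A$ for every cardinal $A<\kappa$ and every $a\in TA$, and let $\varepsilon:W\to T$ be the evaluation. Take as axioms all splittings and all linear equations that hold in $T$. We prove the following by induction on $s\in WX$.
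\begin{quote}
$(\ddagger)$ If $u:D\to X$, $p\in TD$ and $Tu(p)=\varepsilon(s)$, then there is $v\in WD$ with $\varepsilon(v)=p$ and $s\rhd Wu(v)$.
\end{quote}
If $s$ is a variable, this holds because $\eta$ is weakly cartesian. Let $s=f_a(s_i)_{i\in A}$, and let $c:A\to TX$ send $i$ to $\varepsilon(s_i)$. Then $\mu(Tc(a))=Tu(p)$. Since $\mu$ and $T$ are weakly cartesian, there is an element of $T(A\times_{TX}TD)$ whose projections are $a$ and an element of $\mu^{-1}(p)$. It comes from some $b\in TB$, with $B<\kappa$, along a function $k\mapsto(\varphi(k),p_k)$. Then $T\varphi(b)=a$, so $f_a(x)=f_b(x\circ\varphi)$ is one of our splittings. The induction hypothesis for $s_{\varphi(k)}$ and $p_k$ gives terms $v_k$, and $v=f_b(v_k)_{k\in B}$ is as required.

Suppose that $\varepsilon(s)=\varepsilon(t)$. Write $t=t_0(y)$, where $t_0$ is a shape with arity $D$ and $y:D\to X$. We identify small sets with cardinals. Put $p=\varepsilon(t_0(\id))$. By $(\ddagger)$ there is $v\in WD$ with $\varepsilon(v)=p$ and $s\rhd Wy(v)$. Write $v=t_1(z)$, where $t_1$ is a shape, and put $p'=\varepsilon(t_1(\id))$. Then $Tz(p')=p$, and
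\[ t=t_0(y)\Rightarrow f_p(y)\rhd f_{p'}(y\circ z)\Rightarrow t_1(y\circ z)=Wy(v). \]
This shows both that $\approx$ is the kernel of $\varepsilon$ and that the theory is confluent.
\end{proof}

\subsection*{Dropping the condition on the unit}
Say that a monad $T$ satisfies (BC) if its functor and its multiplication are weakly cartesian. Present $T$ by all its operations, and keep only the identities in which neither side is a variable. The resulting monad is $T^+=\Id+T$, and $T$ is recovered from it by the single axiom $\iota(x)=x$, where $\iota$ is the symbol of the identity operation. The unit of $T^+$ is $\inl$. Its multiplication is the copairing of $\inl$, $\inr$ and $\inr\circ\theta$, where
\[ \theta=\mu\circ T[\eta,\id]:T(\Id+T)\to T. \]

\begin{proposition}\label{BC}
A monad $T$ satisfies {\rm (BC)} if and only if $T^+$ is weakly cartesian. In particular, a countable monad satisfies {\rm (BC)} if and only if $T^+$ is the monad of a countable linear theory.
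\end{proposition}

\begin{proof}
The monad $T^+$ is weakly cartesian if and only if the functor $T$ and the transformation $\theta$ are. In that case $\mu=\theta\circ T\inr$ is weakly cartesian.

Conversely, assume (BC). Let $u:X\to Y$, $w\in T(Y+TY)$ and $a\in TX$ satisfy $\theta(w)=Tu(a)$. Let $Q$ be the pullback of $[\eta,\id]:Y+TY\to TY$ and $Tu$. By (BC) there is $w'\in TQ$ whose projections are $w$ and an element of $\mu^{-1}(a)$. Define $k:Q\to T(X+TX)$ by
\[ k(\inl\,y,b)=T\inl(b),\qquad k(\inr\,c,b)=\eta(\inr\,b). \]
In both cases $\theta(k(z,b))=b$ and $T(u+Tu)(k(z,b))=\eta(z)$. Both $\theta$ and $T(u+Tu)$ are homomorphisms of $T$-algebras. Hence $\mu(Tk(w'))$ is sent to $a$ by the first and to $w$ by the second. So $\theta$ is weakly cartesian.
\end{proof}

For example, the set of nonempty finite subsets of $X$ is $X^\Delta/\mathrm{Homeo}(\Delta)$. In this sense the join of a semilattice is a fully symmetric operation whose arity is the Cantor space.

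\section{Lawvere theories}\label{sec:law}

In this section we translate the three properties into the language of Lawvere theories. One condition, stability under pushout, takes the place of the factorization system and the condition on automorphisms used in \cite{SZ2}.

To treat all ranks at once, we take the Lawvere theory $\bL$ of a monad $T$ to be the opposite of its Kleisli category. Its objects are all sets, and $\bL(X,Z)=(TX)^Z$. A function $u:X\to Y$ gives a \emph{structural} morphism $\pi_u:Y\to X$, which is a \emph{projection} if $u$ is injective. Let $\mathcal{M}$ be the class of all injections or the class of all functions. Consider the following conditions.
\begin{itemize}
\item[(L1)] The functor $\pi$ is faithful. If $u\in\mathcal{M}$ and $h\circ\pi_u$ is structural, then $h$ is structural.
\item[(L2)] For $u:X\to Y$ in $\mathcal{M}$ and $g:Y\to Z$ in $\bL$, there is a (weak) pushout square $g'\circ\pi_u=\pi_{u'}\circ g$ with $u'\in\mathcal{M}$.
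\end{itemize}

\begin{theorem}
The monad $T$ is taut if and only if {\rm (L1)} and {\rm (L2)} hold for injections, with pushouts. It is (weakly) cartesian if and only if they hold for all functions, with (weak) pushouts. A morphism between two such monads has the corresponding property if and only if the induced functor preserves the squares in {\rm (L2)}.
\end{theorem}

\begin{proof}
Condition (L1) says that $\eta$ is injective and cartesian at every $u\in\mathcal{M}$. A taut unit is automatically injective, as one sees from the inclusions $\{y\}\subseteq Y$. So (L1) is equivalent to the required property of the unit, and we assume it from now on.

Regard $g$ as a function $Z\to TY$. Put $P=Z\times_{TY}TX$, and let
\[ c_g:TP\to TZ\times_{TY}TX \]
be the comparison map, where $TZ\to TY$ is $\mu\circ Tg$. A commutative square of the form in (L2), with $u':Z'\to Z$, amounts to a function $k:Z'\to P$. It is a (weak) pushout if and only if $c_g\circ Tk$ is bijective (surjective).

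The pairs in $TZ\times_{TY}TX$ whose first coordinate lies in $\eta(Z)$ form a copy of $P$. By (L1) for $u'$, the preimage of this copy under $c_g\circ Tk$ is $\eta(Z')$, and there the map is $k$. So the square is a (weak) pushout if and only if both $k$ and $c_g$ are bijective (surjective). As we may take $k=\id$, condition (L2) says that every $c_g$ is bijective (surjective).

For $g=\eta\circ g_0$ we have $P=Z\times_YX$, and this says that $T$ (weakly) preserves the pullback of $u$ and $g_0$. For $g=\id_{TY}$ it says that $\mu$ is (weakly) cartesian at $u$. Conversely, the square that defines $c_g$ is obtained by pasting the image under $T$ of a pullback along $Tu$ to the naturality square of $\mu$ at $u$. This proves the statements about monads.

Finally, let $\tau:T\to T'$ be a morphism. It sends the square given by $k$ to the square given by the composite of $k$ with $P\to Z\times_{T'Y}T'X$. By the above, all the squares in (L2) are preserved if and only if the latter map is always bijective (surjective). This holds if $\tau$ is (weakly) cartesian at every $u\in\mathcal{M}$, and the case $g=\id_{TY}$ gives the converse.
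\end{proof}

\end{document}
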